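# First-Order Transition Line of the BCC Heisenberg Antiferromagnet with First and Second Neighbor Exchange: A Proof at Large Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $J_1$–$J_2$ Heisenberg antiferromagnet on the body-centered-cubic lattice has a single, direct, first-order transition from AF$_1$ to AF$_2$ correlations, for every sufficiently large finite spin $S$. This holds in the ground state and at temperatures up to order $J_1S$. The transition lies at $J_2/J_1=2/3+\Phi(T/J_1S)/S+o(1/S)$, with $\Phi$ an explicit integral, and three equilibrium states coexist there. The line is not vertical, so heating can convert AF$_1$ into AF$_2$. The proof does not reach $S=\frac12$, although the formula, continued to that value, gives $J_2/J_1\simeq0.705$ at $T=0$.

## I. INTRODUCTION

When two exchange couplings favor different magnetic structures, one structure may replace the other abruptly, or a new phase may intervene. We consider this question for the spin-$S$ antiferromagnet on the body-centered-cubic (bcc) lattice,

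$$H=\sum_{\langle ij\rangle_1}\mathbf S_i\cdot\mathbf S_j+\alpha\sum_{\langle ij\rangle_2}\mathbf S_i\cdot\mathbf S_j,\qquad J_1=1,\quad \alpha=J_2/J_1 .$$

Number the four fcc sublattices $A_1,B_1,A_2,B_2$ as $0,1,2,3$. The competing collinear structures have the sign patterns

$$\sigma^1=(+,-,+,-),\qquad \sigma^2=(+,+,-,-),\qquad \sigma^3=(+,-,-,+).$$

The first is the Néel structure AF$_1$, and the other two are the two forms of AF$_2$. Classically their energies cross at $\alpha=2/3$.

For $S=\frac12$, Oitmaa and Zheng [1] used series expansions to place a first-order transition at $\alpha=0.705\pm0.005$, refining an estimate of Schmidt *et al.* [2]. They continued it to finite temperature as a vertical line. Later studies have used nonlinear spin waves [3], Green's functions [4] (again with a vertical line), coupled clusters [5], the functional renormalization group [6] and neural quantum states [7]. All of these involve a truncation, an ansatz or an extrapolation. To our knowledge the transition has not been proved for any finite spin.

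Large spin does not make the problem trivial. At $\alpha=2/3$ the three structures are connected by a continuum of classical ground states, so there is no classical barrier between them. A barrier can arise only from fluctuations, as in other cases of order by disorder [8]. Moreover, no approximation to the free energy can by itself distinguish a kink from a very narrow intermediate phase.

The standard rigorous methods do not apply. The large-spin theory of Biskup, Chayes and Starr [9] needs $T\gtrsim S^{3/2}$ and quantum reflection positivity, whereas every mirror plane of the bcc lattice contains sites. Quantum Pirogov–Sinai theory [10] needs gapped phases. A recent proof of Néel order [11] treats nearly uniform, unfrustrated couplings on $\mathbb Z^d$.

To state our result, let $\int_k$ denote the average over $k\in[-\pi,\pi]^3$, and put

$$D=4+\tfrac43\sum_j\cos k_j,\quad D'=8-D,\quad \Gamma=8\prod_j\cos\tfrac{k_j}2,\quad \Gamma'=8\prod_j\sin\tfrac{k_j}2,$$

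$$d=D^2-\Gamma^2,\qquad d'=D'^2-\Gamma'^2,\qquad \psi(u)=\theta\ln\Big(2\sinh\frac{\sqrt u}{2\theta}\Big),$$

with $\psi(u)=\sqrt u/2$ at $\theta=0$. Define

$$\Phi(\theta)=\frac1{12}\int_k\Big[\sum_\pm\psi\big(DD'\pm\sqrt{D^2D'^2-dd'}\big)-2\psi(d')\Big].\tag{1}$$

Let $f(\alpha,T)$ be the free energy per site, which at $T=0$ is the ground-state energy. An *equilibrium state* is a periodic infinite-volume state attaining $f$. Its mean first- and second-neighbor correlations $\langle\mathbf S_i\cdot\mathbf S_j\rangle$ are denoted $c_1$ and $c_2$.

**Theorem.** *For every $\theta_0>0$ there is $S_0$ with the following property. For $S\ge S_0$ there is a continuous function $\alpha_c(T)$ on $0\le T\le\theta_0S$ such that, with $\kappa=1-S^{-1/100}$:*

*(a) $\;|\alpha_c(T)-\frac23-\Phi(T/S)/S|\le S^{-1-1/40}$.*

*(b) At $\alpha=\alpha_c(T)$ there are three equilibrium states $\omega^1,\omega^2,\omega^3$ with $\sigma^b_i\sigma^b_j\,\omega^b(\mathbf S_i\cdot\mathbf S_j)\ge\kappa S^2$ on every first- and second-neighbor bond.*

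*(c) Every equilibrium state has $c_1\le-\kappa S^2$ and $c_2\ge\kappa S^2$ if $0\le\alpha<\alpha_c$, and $c_2\le-\kappa S^2$ if $\alpha>\alpha_c$. In particular, $\partial f/\partial\alpha$ drops by at least $6\kappa S^2$ at $\alpha_c$.*

In Section II we show that spin-wave theory is locally accurate and supplies the barrier. The use of coherent states and small boxes follows Ref. [12]. In Section III we show that a domain wall costs more than cutting a state open and repairing it. This adapts the Modica–Mortola inequality [13], De Giorgi's choice of a good layer, and the projection method for constrained maps [14]. Section IV completes the proof by a variational contour argument. Its separation of small from large contours is in the spirit of Ref. [15].

We use three standard facts about periodic states [16]:

- The slopes of the concave free energy with respect to a coupling are exactly the equilibrium expectations of the conjugate observable.
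- Almost every ergodic component of an equilibrium state is an equilibrium state.
- The entropy of a finite union of period cells is at least its volume times the entropy density.

## II. EXPANSIONS AT LARGE SPIN

### A. Classical states

Label sites by $i\in\mathbb Z^3$ in the basis $\frac12(-1,1,1),\frac12(1,-1,1),\frac12(1,1,-1)$. The sublattice of $i$ is $c(i)=i_1+i_2+i_3\bmod4$. Cubes and lattice distances (in the sup norm) refer to these coordinates.

Each unit cube splits into six tetrahedra $\tau$, given by the monotone paths from $i$ to $i+(1,1,1)$. A tetrahedron has one site on each sublattice. A first-neighbor bond lies in six tetrahedra and a second-neighbor bond in four. Put $t=S(\alpha-\frac23)$ and $\theta=T/S$. After dropping the constant $-2S(S+1)$ per site,

$$H=\sum_\tau h_\tau,\qquad h_\tau=\tfrac1{12}\mathbf L_\tau^2+\frac t{4S}(\mathbf S_0\cdot\mathbf S_2+\mathbf S_1\cdot\mathbf S_3),\qquad \mathbf L_\tau=\sum_{i\in\tau}\mathbf S_i .$$

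We assume $\theta\le\theta_0$, $|t|\le1+\max_{[0,\theta_0]}|\Phi|$, and $S$ large. Constants $C,c$, and those implied by $\lesssim$, depend only on $\theta_0$. Note that $h_\tau\ge\mathbf L_\tau^2/12-CS$.

If two tetrahedra share a face, $\mathbf L_\tau-\mathbf L_{\tau'}$ is the difference of two spins on one sublattice. Any two tetrahedra in a cube of side $\ell$ are joined inside it by $O(\ell)$ such steps. Two tetrahedra with a common site are joined by $O(1)$ steps around that site. We call the resulting bounds on spin differences the *chain argument*.

For $y=(y_0,\dots,y_3)\in\mathbb R^{12}$, put

$$\Sigma y=\sum_cy_c,\qquad p(y)=|\Sigma y|+\sum_c\big|1-|y_c|\big| .$$

The classical ground states at $t=0$ form the set $M=\{p=0\}$. Expanding in the patterns $\sigma^b$ shows that its points are

$$y_c=\sum_{b=1}^3\sigma^b_cu_b,\qquad u_1,u_2,u_3\text{ mutually orthogonal},\qquad x_b:=|u_b|^2,\quad\sum_bx_b=1 .$$

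The collinear states form three spheres $M_b=\{x_b=1\}$, with union $M_*$. On $M$ we have $\operatorname{dist}^2(y,M_b)=8(1-\sqrt{x_b})$.

**Lemma 1.** *(a) If all $|y_c|\le1$, then $\operatorname{dist}^2(y,M)\lesssim p(y)$.*

*(b) Let $N$ be $M$ or $M_b$, and let $1\le a<2$. There is a random map $\Pi:\mathbb R^{12}\to N$ with*

$$|\Pi(y)-y|\lesssim\operatorname{dist}(y,N),\qquad \mathbb E|\Pi(y)-\Pi(y')|^a\le C_a|y-y'|^a .$$

*Proof.* (a) The constraints on the $u_b$ hold up to $O(p)$. Order these vectors by length, and project the two shorter ones orthogonally to the longest, at cost $O(p)$. If both now have length at most $\sqrt p$, delete them. Otherwise project the shorter orthogonally to the longer, at cost $O(\sqrt p)$. Finally normalize.

(b) Any two points of $N$ at distance $r$ are joined in $N$ by a path of length $O(r)$. This is clear for $M_b$. For $M$ and small $r$, first align the longest vector by a rotation. If the other two are $O(r)$, shrink them to zero. Otherwise align the longer of them by a rotation about the first axis. Then interpolate linearly and normalize. For larger $r$, use that $M$ is a smooth image of $SO(3)\times S^2$.

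Take a Whitney partition of unity $\{\chi_k\}$ on the complement of $N$, and points $n_k\in N$ nearest to the supports. Join each pair of these points by such a path, at constant speed. Let $\zeta_k$ be independent and uniform on $[1,2]$, and let $s_1\ge s_2\ge s_3$ be the three largest scores $\zeta_k\chi_k(y)$, zeros allowed. Define $\Pi(y)$ to lie on the path from the first-ranked point to the second-ranked one, at the fraction

$$\frac{s_2-s_3}{s_1+s_2-2s_3}.$$

On $N$ let $\Pi$ be the identity. The first bound is immediate. It also gives the second unless $|y-y'|\le c\operatorname{dist}(y,N)$.

In that case, note that $\Pi$ is continuous wherever $s_1>s_3$. The scores have Lipschitz constant $C/\operatorname{dist}(y,N)$, so

$$|\Pi(y)-\Pi(y')|\lesssim|y-y'|/(s_1-s_3).$$

Only boundedly many scores are nonzero, and $s_1\ge c$. Hence $\mathbb P(s_1-s_3\le u)\lesssim u^2$, and $(s_1-s_3)^{-a}$ has bounded mean. ∎

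### B. Spin waves

Given $y\in M$, attach to site $i$ an oscillator, with position and momentum combined into a vector $\xi_i\perp y_{c(i)}$ in a right-handed frame. Set

$$H^{(2)}=\tfrac1{12}\sum_\tau\Big|\sum_{i\in\tau}\xi_i\Big|^2 .$$

Let $g(x)$ be its free energy per site at temperature $\theta$, and put $W(x)=g(x)+3t(2x_1-1)$. Write $g_b,W_b$ for the values at $x_b=1$, and $W_*=\min_bW_b$.

**Lemma 2.** *(a) We have $W_3=W_2$, $\;W_1-W_2=6(t-\Phi(\theta))$, and*

$$W(x)\ge W_*+c\operatorname{dist}^2(y,M_*).$$

*(b) On a cube of side $\ell\in4\mathbb N$, free or periodic, add $\frac\mu2\sum|\xi_i|^2$ with $\ell^{-7}\le\mu\le\ell^{-1}$. The free energy per site is then $g(x)+O(\ell^{-1}\ln\ell)$. For the periodic cube with $\mu=1/\ell$, each moment of $\xi_i$ in the Gibbs state is $O(1)$.*

*Proof.* Rotate sublattice $c$ by $\operatorname{diag}(\sigma^1_c,\sigma^2_c,\sigma^3_c)$, in axes along the $u_b$. All spins then point along a unit vector $u$ with squared components $x_b$. Fourier transform over cubic cells, and let $\varsigma_x,\varsigma_y$ be Pauli matrices in the $A/B$ index. The quadratic form $G(k)$ is the compression to $\mathbb C^2\otimes u^\perp$ of $K_1\oplus K_2\oplus K_3$, where

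$$K_1=D-\Gamma\varsigma_x,\qquad K_{2,3}=D'\pm\Gamma'\varsigma_y .$$

The arithmetic–geometric mean inequality gives $G(k)\ge DD'/16$. This bound vanishes only at $k=0$ and $(\pi,\pi,\pi)$, and does so quadratically.

Let $\mathcal J$ be the rotation by $\pi/2$ in $u^\perp$. The first and third powers of $i\mathcal JG$ are traceless, the third because $K_2$ and $K_3$ commute. Its eigenvalues are therefore $\pm\omega_+,\pm\omega_-$. The trace of its square and Jacobi's formula for complementary minors give

$$\omega_+^2+\omega_-^2=x_1\operatorname{Tr}K_2K_3+x_2\operatorname{Tr}K_1K_3+x_3\operatorname{Tr}K_1K_2,$$

$$\omega_+^2\omega_-^2=d\,d'^2\det\sum_bx_bK_b^{-1}.$$

It follows that $\omega_\pm^2=A\pm B$, where

$$A=x_1d'+(x_2+x_3)DD',\qquad B=\sqrt{(x_2+x_3)^2D'^2\Gamma^2+(x_2-x_3)^2\Gamma'^2d}.$$

Since $g=\frac12\int_k[\psi(A+B)+\psi(A-B)]$, we get $g_2=g_3=g_1+6\Phi$.

The product formula for $\sinh$ shows that $\psi$ is strictly concave. Thus $\psi(A+B)+\psi(A-B)$ is strictly concave in $(A,B)$ and strictly decreasing in $B\ge0$. Also, $A$ is linear in $x$ and $B$ is convex. For almost every $k$, $A$ varies with $x_1$, and at fixed $x_1<1$ the function $B$ is strictly convex in $x_2-x_3$. So $g$ is strictly concave on the simplex.

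By compactness in $(\theta,x)$, the concave function $g-\sum x_bg_b$ is at least some $c>0$ where $\max x_b\le\frac12$. It vanishes at the vertices. Hence it is at least $c(1-\max x_b)$ everywhere, which proves (a).

For (b), cut a large torus into such cubes. This changes the form by rank $O(\ell^2)$ per cube. The frequencies lie in $[\mu,C]$, and they interlace by the min–max principle. The free energy therefore changes by $O(\ell^2\ln\ell)$ per cube.

On the torus, $G\le G+\mu\le(1+16\mu/DD')G$, and $\omega\,\partial_\omega\psi(\omega^2)\le C$. So $\mu$ changes the free energy per site by $O(\mu\int_k1/DD')=O(\mu)$.

Finally, each normal mode has mean energy $O(1)$. The variance of a Fourier mode is thus $O(1/(DD'+\mu))$, whose average over the periodic cube is bounded when $\mu=1/\ell$. ∎

### C. Bounds for the quantum model

We fix the following scales, rounded so that each of $4,\ell,v,w,L$ divides the next:

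$$z=S^{1/500},\quad\delta=z^{-6},\quad\ell\simeq z^{14},\quad v\simeq\sqrt S,\quad w\simeq z^6\sqrt S,\quad L\simeq z^8\sqrt S .$$

The allowed errors per site and per block are

$$e_0=Sz^{-13},\qquad\varepsilon=e_0L^3\simeq S^{3/2}L^2z^{-5}.$$

Tile the lattice by *boxes* $\beta$ of side $\ell$, grouped into *blocks* $B$ of side $L$. Write $\mathcal S$ for von Neumann entropy, $\mathcal H$ for Shannon entropy, and $\|A\|_\rho=\langle A^\dagger\cdot A\rangle_\rho^{1/2}$. For a union $V$ of boxes, define

$$F_V(\rho)=\sum_{\tau\subset V}\langle h_\tau\rangle_\rho-T\mathcal S(\rho_V),\qquad X(V)=F_V(\rho)-(SW_*-e_0)|V| .$$

By subadditivity of entropy, $F$ of a disjoint union is at least the sum of the separate $F$'s and the energies of the tetrahedra crossing between them.

Near the center of each box fix two disjoint *test bonds*, joining sublattices $0,1$ and $1,2$. Put

$$q_b(\beta)=\sum_{\text{test bonds }ij}\frac{|\sigma_i^b\mathbf S_i-\sigma^b_j\mathbf S_j|^2}{2S^2},\qquad I_b(V)=\ell^3\sum_{\beta\subset V}q_b(\beta).$$

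These operators all commute. They satisfy $0\le q_b\le5$, and $q_b+q_{b'}\ge2$ for $b\ne b'$.

We use the Holstein–Primakoff representation about a unit vector $n$. Divide the boson number $N$ by $2S+1$, and let the spin act on the remainder. This identifies Fock space with $\mathbb C^{2S+1}\otimes\ell^2$, and in every state

$$\mathbf S=Sn+\sqrt S\,\xi+r,\qquad\|r\|_\rho\lesssim\|N+1\|_\rho.\tag{2}$$

**Lemma 3 (trial states).** *Let unit vectors $n_i$, $i\in V$, and points $y^\beta\in M_b$ be given. Put $d_\beta=\max_{i\in\beta}|n_i-y^\beta_{c(i)}|$. There is a state on $V$ with $\|\mathbf S_i-Sn_i\|_\rho^2\lesssim S$ and*

$$F_V+S\langle I_b(V)\rangle\le(SW_b+Ce_0)|V|+CS^2\sum_{\tau\subset V}\Big|\sum_{i\in\tau}n_i\Big|^2+CS\ell^3\sum_\beta d_\beta^2 .$$

*Proof.* In each box take the periodic Gibbs state of Lemma 2(b) about $y^\beta$, with $\mu=1/\ell$, and trace out the factors $\ell^2$. Their mean occupation is $O(1/S)$, so this loses entropy $O(S^{-1}\ln S)$ per site. Then apply at each site the smallest rotation $R_i$ taking $y^\beta_{c(i)}$ to $n_i$.

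The $\xi_i$ in a box are centered and transverse to a common axis. For transverse unit vectors, $R_ie\cdot R_je'=e\cdot e'+O(d_\beta^2)$. Hence (2) gives, for $\tau\subset\beta$,

$$\langle\mathbf L_\tau^2\rangle\le2S^2\Big|\sum n_i\Big|^2+S\Big\langle\Big|\sum\xi_i\Big|^2\Big\rangle+CSd_\beta^2+C\sqrt S .$$

Each of the $O(|V|/\ell)$ tetrahedra between boxes contributes at most $CS^2|\sum n_i|^2+CS$. Finally,

$$\|\sigma_i^b\mathbf S_i-\sigma_j^b\mathbf S_j\|_\rho^2\lesssim S^2d_\beta^2+S$$

within a box. This controls both $I_b$ and the term proportional to $t$. ∎

The lower bound uses a gentle measurement of spin directions. For a unit vector $\Omega$, put

$$N_\Omega=S-\Omega\cdot\mathbf S,\qquad K_\Omega\propto(1-N_\Omega/\ell)_+ .$$

By Schur's lemma we can normalize so that $\int K_\Omega^2\,d\Omega=1$. Measure every spin of $V$ with these Kraus operators, and let $\mathcal V$ be the corresponding isometry.

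Put $\eta=\ell^3/\sqrt S$. Call a box *regular* if $|\sum_{i\in\tau}\Omega_i|\le\eta/\ell$ for all its tetrahedra. We retain only a coarse record $Y$, made of points from a fixed $\eta$-net on the sphere. It states which boxes are regular, and contains one point per sublattice for a regular box and one point per site otherwise. By the chain argument, we can arrange $|Y_i-\Omega_i|\lesssim\eta$ at every site of $V$.

Let $\rho^Y$ be the state after the measurement, conditioned on $Y$. Define

$$m_i=\langle\mathbf S_i\rangle_{\rho^Y}/S,\qquad y_\tau=(m_i)_{i\in\tau},$$

$$\mathcal U(V)=\sum_{\tau\subset V}\big[S^2|\Sigma y_\tau|^2+S\operatorname{dist}^2(y_\tau,M_*)\big].$$

We also write $y_i=y_\tau$ for a fixed $\tau\ni i$ inside the box of $i$.

**Lemma 4 (lower bound).** *(a) On average, the measurement changes each $\langle\mathbf L_\tau^2\rangle$ and $\langle h_\tau\rangle$ by $O(S/\ell)$. For $i\in V$, $|m_i-\Omega_i|\lesssim\eta$ and $1-|m_i|\lesssim\eta^2$.*

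*(b) $\;\mathbb E\,\mathcal U(V)+T\mathcal H(Y)\lesssim X(V)$. In particular $X(V)\ge0$.*

*(c) Let $q_b(\Omega)$ be $q_b(\beta)$ with $\mathbf S_i$ replaced by $S\Omega_i$. In operator norm, $\|\mathcal Vq_b-q_b(\Omega)\mathcal V\|\lesssim\sqrt{\ell/S}$. For $\tau\subset\beta$, each of $q_b(\Omega)$ and $\operatorname{dist}^2(y_\tau,M_b)$ is at most a constant times the other, plus $O(\eta^2+\ell\,\mathcal U(\beta)/S^2)$.*

*Proof.* (a) The averaged channel is unital, so it does not lower entropy. It is rotation covariant, so it multiplies $\mathbf S$ by a number $\lambda$. Taking a trace gives

$$(1-\lambda)S(S+1)=\frac{\sum_\nu\|[K_\Omega,S^\nu]\|_{\rm HS}^2}{2\operatorname{Tr}K_\Omega^2}\lesssim\frac S\ell .$$

Here we used that $O(\ell)$ levels contribute, with spin matrix elements $O(\sqrt{S\ell})$ and cutoff increments $1/\ell$.

After the measurement $N_{\Omega_i}\le\ell$, and $|\mathbf S-S\Omega|^2=S+2SN_\Omega$. Now

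$$N_Y=N_\Omega+(\Omega-Y)\cdot(\mathbf S-S\Omega)+\tfrac S2|\Omega-Y|^2 .$$

Hence $\|N_{Y_i}+1\|_{\rho^Y}\lesssim S\eta^2=\ell^6$, and (a) follows.

(b) In a regular box, Lemma 1(a) provides $y^*\in M$ within $O(\sqrt\eta)$ of the recorded directions. Apply (2) about $Y_i$, and then replace the transverse frames by nearby frames for $y^*$. This gives

$$\mathbf L_\tau=\text{const}+\sqrt S\sum_{i\in\tau}\xi_i+r_\tau,\qquad\|\xi_i\|_{\rho^Y}\lesssim\ell^3,\quad\|r_\tau\|_{\rho^Y}\lesssim\ell^{9/2}S^{1/4}.$$

Separating mean and variance,

$$\langle\mathbf L_\tau^2\rangle\ge S^2|\Sigma y_\tau|^2+S\operatorname{Var}\Big(\sum\xi_i\Big)-C\ell^{15/2}S^{3/4}.$$

The last term is $O(Sz^{-20})$. Displace the oscillators to zero mean, and add the term of Lemma 2(b) with $\mu=\ell^{-7}$, at a cost $O(S/\ell)$ per site. The term proportional to $t$ equals $3tS(2x_1^*-1)+O(S/\ell)$ per site. The Gibbs variational principle and Lemma 2 now give

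$$F_\beta(\rho^Y)\ge\ell^3\big(SW_*-CS\ell^{-1}\ln\ell\big)+c\,\mathcal U(\beta).\tag{3}$$

In an irregular box, each outcome $\Omega$ has a tetrahedron with $\|\mathbf L_\tau\|\ge S\eta/\ell-C\sqrt{S\ell}$. So $\sum_{\tau\subset\beta}\langle\mathbf L_\tau^2\rangle\ge cS\ell^4$. The entropy term is only $O(S\ell^3\ln S)$. Thus (3) holds with an extra $cS\ell^4$ on the right.

Finally,

$$F_V(\rho)\ge\mathbb EF_V(\rho^Y)-T\mathcal H(Y)-CS|V|/\ell,$$

$$\mathcal H(Y)\lesssim\ln S\,\big(|V|\ell^{-3}+\ell^3\,\mathbb E\#\{\text{irregular boxes}\}\big).$$

Sum (3) over boxes, and use $h_\tau\ge\mathbf L_\tau^2/12-CS$ between boxes. The extra term for irregular boxes and the allowance $e_0|V|$ absorb $2T\mathcal H(Y)$ and all other errors.

(c) The operator $\int(\mathbf S-S\Omega)\cdot K_\Omega^2(\mathbf S-S\Omega)\,d\Omega$ is rotation invariant, hence scalar. By taking its trace we see that it is at most $S+2S\ell$. This gives the first claim.

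For the second, the test bonds compare sublattices $0,1,2$ with the pattern $\sigma^b$. The sum $\Sigma y_\tau$ then controls sublattice $3$. The chain argument and (a) account for the error. ∎

## III. DOMAIN WALLS

Lemmas 3 and 4 give $f=SW_*+O(e_0)$. As a function of $t$, $W_*$ has slopes $\pm3$ and a peak at $\Phi$. Since $f$ is concave in $\alpha$, it has a maximum. **We define $\alpha_c$ to be a maximizer, and set $\alpha=\alpha_c$ from now on.** Then

$$|t-\Phi(\theta)|\lesssim z^{-13},\qquad f=SW_b+O(e_0)\quad(b=1,2,3).\tag{4}$$

This proves part (a) of the theorem. It remains to show that the maximum is a kink.

Let $B^+$ be the cube of 27 blocks centered at $B$, and let $\bar Q_b$ be the average of $q_b$ over $B^+$. Let $\mathcal A_B$ be the spectral projection onto $\min_b\bar Q_b\ge\delta/27$. It represents the event that $B^+$ is not of a single type.

**Lemma 5 (cost of a wall).** *If $B^+\subset V$ for every $B$ in a set $\mathcal C$ of blocks, then*

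$$X(V)\ge cz\varepsilon\sum_{B\in\mathcal C}\langle\mathcal A_B\rangle-C\varepsilon|\mathcal C| .$$

*Proof.* Measure $V$. Suppose that $\mathcal U(B^+)\le c_0z\varepsilon$ for a small constant $c_0$, and note that $z\varepsilon\simeq S^{3/2}L^2\delta^{2/3}$. Then

$$\sum_{i\in B^+}\operatorname{dist}^2(y_i,M_*)\lesssim c_0\delta L^3 .$$

So for some $b$, at least a quarter of the $y_i$ lie within $\frac12$ of $M_b$.

Let $\phi_i$ be a Lipschitz function of $\operatorname{dist}(y_i,M_b)$, equal to $0$ below $\frac12$ and to $1$ above $1$. The spheres $M_b$ are $\sqrt8$ apart. For differences $\Delta$ between neighboring sites we therefore have

$$|\Delta\phi|\lesssim|\Delta y|^2+|\Delta y|\operatorname{dist}(y,M_*)\lesssim S^{-3/2}\big[S^2|\Delta y|^2+S\operatorname{dist}^2(y,M_*)\big].$$

The Sobolev–Poincaré inequality on the cube and the chain argument give

$$\sum\phi_i^{3/2}\lesssim\Big(\sum|\Delta\phi|\Big)^{3/2}\lesssim c_0\delta L^3 .$$

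Hence $\sum\operatorname{dist}^2(y_i,M_b)\lesssim c_0\delta L^3$. By Lemma 4(c), $\bar Q_b(\Omega)\le\delta/54$ if $c_0$ is small enough.

To pass from $\bar Q_b(\Omega)$ to $\bar Q_b$, use the following inequality [17]: $\|Z\|\le\|ZA-A'Z\|/\Delta_0$ for self-adjoint $A\ge a+\Delta_0$ and $A'\le a$. With Lemma 4(c), it yields

$$\big\|1\{\bar Q_b(\Omega)\le\delta/54\}\,\mathcal V\,1\{\bar Q_b\ge\delta/27\}\big\|\lesssim\delta^{-1}\sqrt{\ell/S}\le1/z .$$

Consequently $\langle\mathcal A_B\rangle\le\mathbb P(\mathcal U(B^+)>c_0z\varepsilon)+C/z$. Sum over $B$, and use Markov's inequality and Lemma 4(b). ∎

A wall thus costs $z\varepsilon$ per block. We next show that giving a region a standard boundary costs only $O(\varepsilon)$ per block, if its boundary is already mostly of the right type.

For a finite union $G$ of blocks, let $\partial G$ be the set of its blocks that touch the complement, and let $|\partial G|$ be their number. The *depth* of a site is its distance from the complement. Fix $\bar y\in M_b$, and put

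$$\mathcal B=\varepsilon\Big(|\partial G|+\frac{\langle I_b(\partial G)\rangle_\rho}{\delta L^3}\Big).$$

**Lemma 6 (repair).** *Let $0\le\lambda\le S$. For every state $\rho$ on $G$ there is a state $\rho'$ with $\|\mathbf S_i-S\bar y_{c(i)}\|_{\rho'}^2\lesssim S$ at depth one, and*

$$F_G(\rho')+\lambda\langle I_b(G)\rangle_{\rho'}\le F_G(\rho)+\lambda\langle I_b(G)\rangle_\rho+C\mathcal B .$$

*Proof. Choice of a layer.* For an offset $h\in\{v,2v,\dots,w\}$, let $V_0$ consist of the depths up to $h$. For $1\le j<L/w$, let $V_j$ consist of the depths in $(h+(j-1)w,\,h+jw]$, and let $V_j'$ be its deepest part, of thickness $2v$. Averaging over $h$ shows that, for some offset, at least half of these $j$ satisfy

$$\langle I_b(V_j')\rangle\lesssim(v/L)\langle I_b(\partial G)\rangle.\tag{5}$$

Put $X_j=X(V_j)+\frac1{24}\sum\langle\mathbf L_\tau^2\rangle\ge0$, where the sum runs over the $\tau\subset G$ that cross the boundary of $V_j$. Some $j$ obeying (5) also satisfies

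$$zX_j\le\varepsilon|\partial G|+\sum_{j'<j}X_{j'}.\tag{6}$$

Otherwise the right side would grow by a factor $1+1/z$ at least $cz^2$ times, and would exceed the trivial bound $CS^2L^3|\partial G|$.

Write $V=V_j$, $V'=V_j'$, $U=\bigcup_{j'\le j}V_{j'}$ and $G^\circ=G\setminus U$. Subadditivity gives

$$F_G(\rho)\ge F_{G^\circ}(\rho)+SW_*|U|+\sum_{j'\le j}X_{j'}-C\varepsilon|\partial G|.\tag{7}$$

*Interpolation.* Measure $V$. Choose three cutoffs $\chi_0,\chi_1,\chi_2$ that rise from $0$ to $1$ one after another as the depth decreases. The first two rise within $V'$, with slope $O(1/v)$. The third rises in $V\setminus V'$, with slope $O(1/w)$. All vanish on the two deepest sheets of $V$ and equal $1$ on its two shallowest sheets.

Let $\Pi$ and $\Pi_b$ be independent maps from Lemma 1(b), for $M$ and $M_b$. Set $\hat y_i=\bar y$ on $U\setminus V$, and on $V$ set

$$\hat y_i=(1-\chi_0)y_i+\chi_0\,\Pi\Big[(1-\chi_1)y_i+\chi_1\Pi_b\big((1-\chi_2)y_i+\chi_2\bar y\big)\Big].$$

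Outside $V'$ we have $\hat y_i\in M_b$. Inside $V'$,

$$\operatorname{dist}(\hat y_i,M_b)\lesssim\operatorname{dist}(y_i,M_b),\qquad p(\hat y_i)\lesssim p(y_i)\lesssim|\Sigma y_i|+\eta^2 .$$

The bound on $p(\hat y_i)$ uses Lemma 1(a): averaging $y$ with $\Pi(y)$ shortens the vectors only to second order in $|y-\Pi(y)|$.

Apply Lemma 1(b) twice, with $a=2-1/2000$. Use boundedness of $\hat y$ and the inequality $u^a\le\sqrt z\,u^2+S^{-3}$. For neighboring sites this gives

$$\mathbb E_{\Pi,\Pi_b}|\Delta\hat y|^2\lesssim\sqrt z\,\big(|\Delta y|^2+w^{-2}+v^{-2}1_{V'}\operatorname{dist}^2(y,M_b)\big)+S^{-3}.\tag{8}$$

*The new state.* Let $n_i$ be the direction of component $c(i)$ of $\hat y_i$, chosen arbitrarily if that component vanishes. Keep $\rho^Y$ on $G^\circ$. On $U$ use the state of Lemma 3, with $y^\beta\in M_b$ nearest to the values of $\hat y$ in $\beta$. Let $\rho'$ be the average of this product over all the randomness.

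By the chain argument, the last two terms in Lemma 3 are at most a constant times

$$S^2\sum_Vp(y_i)^2+S^2\sum_U|\Delta\hat y|^2+S\sum_{V'}\operatorname{dist}^2(y_i,M_b).\tag{9}$$

Lemma 4 and (5) give

$$\mathbb E\,S^2\sum_V\big(p(y_i)^2+|\Delta y|^2\big)\lesssim X_j+\mathcal B/z,$$

$$\mathbb E\,S\sum_{V'}\operatorname{dist}^2(y_i,M_b)\lesssim X_j+S\langle I_b(V')\rangle+S\delta|V'|\lesssim X_j+\mathcal B/z .$$

For tetrahedra crossing the boundary of $V$ we used $S^2|\Sigma y_\tau|^2\le\langle\mathbf L_\tau^2\rangle_{\rho^Y}$. Also $S^2|V|/w^2\lesssim\mathcal B/z$. With (8), the mean of (9) is therefore $O(\sqrt zX_j+\mathcal B)$.

At the junction with $G^\circ$ we have $n_i=m_i/|m_i|$, so $\|\mathbf S_i-Sn_i\|_{\rho^Y}^2\lesssim S\ell^6$. The new $\langle\mathbf L_\tau^2\rangle$ there is at most $2\langle\mathbf L_\tau^2\rangle_{\rho^Y}+CS\ell^6$. The junction thus costs $O(X_j+\mathcal B)$ on average.

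The average of $\rho^Y$ on $G^\circ$ is the original marginal. Conditioning raises its mean free energy by at most $T\mathcal H(Y)\lesssim X_j$. By convexity of $F_G$,

$$F_G(\rho')+\lambda\langle I_b(G)\rangle_{\rho'}\le F_{G^\circ}(\rho)+\lambda\langle I_b(G^\circ)\rangle_\rho+SW_b|U|+zX_j+C\mathcal B .$$

Now use (4), (6), (7) and $I_b\ge0$. ∎

Repair lets us compare an arbitrary region with the *exact* bulk free energy. Below, $O_S(\cdot)$ may depend on $S$ but not on the volume.

**Lemma 7.** *There are numbers $\lambda_b\in[0,S]$ with the following property. For a cube $\Lambda$ of blocks, any union of blocks $G\subset\Lambda$ and any state $\rho$,*

$$F_G(\rho)+\lambda_b\big(\langle I_b(G)\rangle_\rho-15\delta|G|\big)\ge f|G|-C\mathcal B-O_S(|\Lambda|^{2/3}).$$

*Proof.* Let $f_b(\lambda)$ be the free energy per site of $H+\lambda I_b$. Let $\lambda_b$ maximize $f_b(\lambda)-15\delta\lambda$ on $[0,S]$. Comparison with $\lambda=0$ gives

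$$f_b(\lambda_b)\ge f+15\delta\lambda_b .$$

Lemma 3 gives $f_b(S)\le f+Ce_0$, and $e_0\ll\delta S$, so $\lambda_b<S$. The right derivative of $f_b$ at $\lambda_b$ is then at most $15\delta$. Hence $H+\lambda_bI_b$ has a box-periodic equilibrium state $\tilde\omega$ with $\tilde\omega(q_b)\le15\delta$.

On $G'=\Lambda\setminus G$, this state has

$$F_{G'}+\lambda_b\langle I_b(G')\rangle\le f_b(\lambda_b)|G'|+CSL^2|\partial G'| .$$

Repair $\rho$ on $G$ and $\tilde\omega$ on $G'$, with the same $\bar y$, and take the product of the two states. Each tetrahedron joining them costs $O(S)$. The product has $F_\Lambda+\lambda_b\langle I_b(\Lambda)\rangle\ge f_b(\lambda_b)|\Lambda|-O_S(|\Lambda|^{2/3})$, as does every state on $\Lambda$. Subtract, using $|\partial G'|\lesssim|\partial G|+|\Lambda|^{2/3}$. ∎

## IV. THE TRANSITION LINE

Since $\alpha_c$ maximizes $f$, there is an equilibrium state $\omega$ with $c_2=0$. We average it over all lattice symmetries. We shall show that $\omega$ is a mixture of macroscopic phases.

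Every equilibrium state has mean $\langle\mathbf L_\tau^2\rangle\lesssim S\ln S$, by (4) and the trivial entropy bound. Since $\langle\mathbf L_\tau^2\rangle=4S(S+1)+8c_1+4c_2$, the state $\omega$ has $c_1=-S^2/2+O(S\ln S)$.

### A. Labels and contours

Let $q$ denote the joint spectral values of the total spins of all test bonds, and let $Q_b(B)$ be the average of $q_b$ over $B$. Given $q$, assign labels $s_B\in\{0,1,2,3\}$ independently, in two steps:

1. Draw $u$ uniformly from $[\delta,2\delta]$. Set $s_B=b$ if $Q_b(B)\le u$, which holds for at most one $b$. If there is no such $b$, set $s_B=0$.
2. With probability $1/S$, *erase* the label by resetting it to $0$.

A block is a *defect* if its label is $0$ or differs from that of a face neighbor. A *contour* is a connected component of defects, where defects within distance 4 are linked. Distances are now measured in blocks. Let $\pi_R$ be the probability that a given block belongs to a contour of diameter at least $R$.

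Call a defect $B$ *genuine* if neither it nor a face neighbor was erased. A genuine defect implies the event $\mathcal A_B$. In $\omega$ we have $X(B^+)\lesssim\varepsilon$, so Lemma 5 gives $\pi_0\lesssim1/z$.

On labels $1,2,3$, the block averages of the two test correlations are $(-,-)S^2$, $(+,-)S^2$ and $(-,+)S^2$, up to $O(\delta S^2)$. Both have mean $c_1$. Therefore

$$\big(\mathbb P(s_B=1),\mathbb P(s_B=2),\mathbb P(s_B=3)\big)=\big(\tfrac12,\tfrac14,\tfrac14\big)+O(1/z).\tag{10}$$

Represent the labels by the four unit vectors of $\mathbb R^4$. Restrict their lattice gradient to edges with both ends in a finite contour $\gamma$. This restriction is curl free, because all nonzero edges of a plaquette belong to one contour. It is therefore the gradient of a function $u_\gamma$ that vanishes outside the bounding box of $\gamma$.

**Proposition.** *For every integer $R\ge0$, $\;\pi_R\le S^{-(1+R/4)/20}$.*

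*Proof.* We use induction on $R$. Restrict $\omega$ to a large cube $\Lambda$ of $\mathcal N$ blocks, and assign label $1$ outside it. We suppress boundary errors $O_{S,R}(\mathcal N^{2/3})$.

*Splitting the volume.* Call a contour *small* if its diameter is less than $R$. Let $\mathcal C$ be the union of the other contours, and $\mathcal C_k$ its $k$-neighborhood. Put

$$\varphi=s-\sum_{\gamma\text{ small}}u_\gamma .$$

The 2-neighborhood of a large contour is connected and avoids every small $\gamma$. It also leaves the bounding box of $\gamma$, so $u_\gamma$ vanishes on it. Hence $\varphi=s$ on $\mathcal C_2$.

The gradient of $\varphi$ is supported on $\mathcal C$. So $\varphi$ is determined by the record $o=(\mathcal C,s|_{\mathcal C})$, and it takes values in $\{1,2,3\}$ off $\mathcal C$. The sets

$$G_b=\{B\subset\Lambda\setminus\mathcal C_1:\varphi_B=b\}$$

partition $\Lambda\setminus\mathcal C_1$. Away from the boundary of $\Lambda$, the blocks of $\partial G_b$ lie in $\mathcal C_2$. They carry label $b$, and so have $Q_b\le2\delta$.

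The induction hypothesis gives

$$\mathbb P(\varphi_B\ne s_B)\le\sum_{r<R}(2r+1)^3\pi_r\lesssim S^{-1/20}\ll\delta .$$

With (10), this yields $\mathbb E|G_b|\ge|\Lambda|/5$ and $\mathbb EI_b(G_b)\le3\delta|\Lambda|$. Thus

$$\mathbb E\big[I_b(G_b)-15\delta|G_b|\big]\le0.\tag{11}$$

*The cost of measuring $o$.* Use the Kraus operators $K_o=\mathbb P(o|q)^{1/2}$, and let $\rho_o$ be the conditional states. They reproduce the conditional law of $q$. We need the cost to be proportional to $\mathbb E|\mathcal C|$, rather than to the volume.

Setting $s_B=0$ makes the defect set as large as any choice of $s_B$ can. If $B$ then lies in a small contour, the record $o$ does not depend on $s_B$. The label $0$ always has probability at least $1/S$. So, given $q$, the probability that $o$ depends on $s_B$ is at most $S\,\mathbb P(B\in\mathcal C\,|\,q)$.

By the Wigner–Eckart theorem, $h_\tau$ changes the total spin of a test bond by at most one. It therefore connects each $q$ to boundedly many $q'$, all differing from $q$ in a single block $B$. Such a step changes the law of $s_B$ by $O((\ell/L)^3/S\delta)$ in total variation. It changes the law of $o$ by at most

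$$C(\ell/L)^3\delta^{-1}\min\{\mathbb P(B\in\mathcal C\,|\,q),\ \mathbb P(B\in\mathcal C\,|\,q')\}.$$

The measurement multiplies the $(q,q')$ matrix block of $h_\tau$ by $\sum_o\sqrt{\mathbb P(o|q)\mathbb P(o|q')}$. This differs from $1$ by at most the same bound. We have $\|h_\tau\|\lesssim S^2$, and only $O((L/\ell)^3)$ tetrahedra per block touch test bonds. By Cauchy–Schwarz, the total energy change is

$$O(S^2\delta^{-1}\mathbb E|\mathcal C|)=O(\varepsilon\,\mathbb E|\mathcal C|).$$

For the entropy, write $\rho$ for the restriction of $\omega$ to $\Lambda$. Then $\rho=\sum_o\rho^{1/2}K_o^2\rho^{1/2}$, and each term has the spectrum of $K_o\rho K_o$. Hence $\mathcal S(\rho)\le\mathbb E\mathcal S(\rho_o)+\mathcal H(o)$.

At most $C^n$ labeled contours of size $n$ contain a given block, and a large contour has $n\ge1+R/4$. Put

$$b_R=\sum_{n\ge1+R/4}(CS^{-1/14})^n .$$

The Gibbs inequality with weights $S^{-|\mathcal C|}$ gives $\mathcal H(o)\le\mathbb E|\mathcal C|\ln S+\mathcal Nb_R$. Altogether,

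$$f|\Lambda|\ge F_\Lambda(\omega)\ge\mathbb EF_\Lambda(\rho_o)-C\varepsilon\big(\mathbb E|\mathcal C|+\mathcal Nb_R\big).\tag{12}$$

*The cost of the contours.* Split $\Lambda$ into $\mathcal C_1$ and the three sets $G_b$. Apply Lemma 5 and (4) to $\mathcal C_1$, and Lemma 7 to each $G_b$, where $\mathcal B\lesssim\varepsilon|\mathcal C|$. After averaging, (11) removes the terms containing $\lambda_b$, leaving

$$\mathbb EF_\Lambda(\rho_o)\ge f|\Lambda|+cz\varepsilon\,\mathbb E\#\{\text{genuine defects in }\mathcal C\}-C\varepsilon\,\mathbb E|\mathcal C|.\tag{13}$$

Suppose more than half of the $n$ defects of a contour are not genuine. Then at least $n/14$ of at most $7n$ specified blocks were erased, which has probability at most $2^{7n}S^{-n/14}$. The expectation in the middle term of (13) is therefore at least $\frac12\mathbb E|\mathcal C|-\mathcal Nb_R$.

The bulk terms in (12) and (13) cancel exactly. Divide by $\varepsilon\mathcal N$ and let $\Lambda$ grow. Membership in $\mathcal C$ is a local event, so $\mathbb E|\mathcal C|/\mathcal N\to\pi_R$, and

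$$(cz-C)\pi_R\le Czb_R .$$

For $S$ large, independently of $R$, this closes the induction. ∎

### B. Proof of the theorem

By the proposition, all contours are almost surely finite. If $s_B\ne s_{B'}$, one of the two blocks lies in the bounding box of a contour. Hence, *at every separation*,

$$\mathbb P(s_B\ne s_{B'})\le2\sum_r(2r+1)^3\pi_r\lesssim S^{-1/20}.$$

Decompose $\omega$ into equilibrium states $\omega'$ that are ergodic under block translations. Averaging over $B'$ shows that the mean of $1-\sum_{b=0}^3\mathbb P_{\omega'}(s_B=b)^2$ is $O(S^{-1/20})$. Outside a set of components of measure $o(1)$, a single label thus has probability at least $1-\delta$. By (10), each of the labels $1,2,3$ occurs in this way.

A component with label $b$ has mean $q_b\lesssim\delta$ and mean $\langle\mathbf L_\tau^2\rangle\lesssim S\ln S$. By the chain argument, its mean value of $\langle|\sigma_i^b\mathbf S_i-\sigma_j^b\mathbf S_j|^2\rangle$ over bonds is $O(\delta S^2)$. Bonds between boxes form a fraction $O(1/\ell)\ll\delta$ and do not affect this. Average the component over translations that preserve the sublattices. The bound then holds on every bond. Since $C\delta\le S^{-1/100}$, this proves (b).

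The slopes of $f$ in $\alpha$ are the equilibrium values of $3c_2$. By (b), the left derivative at $\alpha_c$ is at least $3\kappa S^2$, and the right derivative is at most $-3\kappa S^2$. Concavity gives the bounds on $c_2$ in (c) for all $\alpha$.

For $0\le\alpha<\alpha_c$, comparison with the Néel product state gives

$$4c_1\le-4S^2+3\alpha(S^2-c_2)+T\ln(2S+1),$$

which is the bound on $c_1$. Finally, $\alpha_c$ is now the unique maximizer of a jointly continuous concave function, so it is continuous in $T$. ∎

### C. Shape of the line

At low $\theta$, the thermal part of (1) is dominated by modes with quadratic dispersion $\omega=ak^2$. Each contributes $-\zeta(\frac52)(4\pi a)^{-3/2}\theta^{5/2}$ to $\int_k\psi$. AF$_1$ has two such modes, with $a=2/3$. AF$_2$ has two softer ones, with $a=\sqrt2/3$. Therefore

$$\Phi(\theta)=\Phi(0)-\frac{\zeta(5/2)}6\Big(\frac3{8\pi}\Big)^{3/2}\big(2^{3/4}-1\big)\,\theta^{5/2}+o(\theta^{5/2}).$$

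At high $\theta$, $\psi(u)=\frac\theta2\ln(u/\theta^2)+u/24\theta+O(\theta^{-3})$. The logarithms cancel in (1), because $\int_k\ln d=\int_k\ln d'$. Using $\int_kDD'=40/3$ and $\int_kd'=32/3$, we find

$$\Phi(\theta)=\frac1{54\,\theta}+O(\theta^{-3}).$$

Both limits are taken after $S\to\infty$. The line thus bends toward smaller $J_2$ on heating, and its shift from $2/3$ dies away in the classical regime. If $\Phi(\theta_1)<S(\alpha-\frac23)<\Phi(0)$ with fixed margins, and $S$ is large, the system has AF$_1$ correlations at $T=0$ and jumps to AF$_2$ correlations before $T=\theta_1S$.

As an illustration, which is not part of the theorem, midpoint sums by hand with $2^3$ and $3^3$ points on $[0,\pi]^3$ give $\Phi(0)\approx0.0196$ and $0.0191$. Then $\alpha_c(0)\approx\frac23+0.019/S$, which is $0.705$ at $S=\frac12$.

## V. CONCLUSIONS

For all sufficiently large spins, the direct first-order AF$_1$–AF$_2$ transition inferred from series expansions in Ref. [1] is now a theorem. The free energy has a true kink, three phases coexist on it, and no interval of couplings, however narrow, has intermediate second-neighbor correlations. The transition persists along a line up to temperatures of order $J_1S$. Its position is determined through order $1/S$, and it is curved rather than vertical.

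The result has three limitations. The threshold $S_0$ is very large and has not been estimated, so the agreement at $S=\frac12$ is evidence rather than proof. The phases are distinguished by rotation-invariant correlations, and we have not proved spontaneous breaking of spin-rotation symmetry. The order of the AF$_2$–paramagnetic transition, at temperatures of order $S^2$, is not addressed.
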